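\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Metallic Fixed Point with Finite Resistance\\
in 2d Electronic Systems with Ising Spin-orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling theory of disordered interacting electrons yields a 2d metal only through a divergence of the triplet amplitude, at which the theory fails. We show that the divergence is absent at weak disorder if spin-orbit coupling conserves one component of the spin. The one loop equations with Coulomb interaction then have a stable fixed point, with a universal resistance $R_\Box\approx0.03\,h/e^2$ and a loop expansion parameter of about $0.03$. Weakly disordered systems flow to it and remain at weak coupling down to zero temperature. We give explicit bounds on the higher order corrections which it can tolerate, and discuss the properties of the resulting metal.
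\end{abstract}

\maketitle

Three decades after metallic behavior was observed in Si-MOSFETs \cite{Kra,KPS}, it is still unclear whether disordered electrons with Coulomb interaction can have a finite, nonzero resistance at $T=0$ in two dimensions. The scaling theory of interaction and disorder \cite{Fin,CDLM} is an expansion in $g=\frac{e^2}{\pi h}R_\Box$. Castellani, Di Castro and Lee \cite{CDL} argued that it allows such a metal, because the triplet amplitude $\gamma_2$ and the energy renormalization $Z$ diverge at a finite length while $g$ stays finite. They expected the same divergence when spin-orbit (SO) coupling involves only the out of plane spin. As they pointed out, the true expansion parameter is $g\gamma_2$, so that control is lost at a nonzero temperature however weak the disorder. The divergence is now usually associated with a magnetic instability \cite{BGM,ZFM}.

Later work has produced 2d metals of other kinds. With infinitely many valleys \cite{PF}, or at a ferromagnetic critical point with many flavors \cite{NBR}, the metal has zero resistance at $T=0$. A stable point at finite resistance has been proposed for fully broken spin symmetry \cite{OGM,BGM}, but it lies at $R_\Box\sim h/e^2$, outside the reach of the loop expansion. Finite conductivity also occurs for Dirac fermions coupled to an emergent gauge field \cite{GGR}, which is not a diffusive electron liquid.

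In this paper we show that with out of plane (Ising) SO coupling the scaling equations have a stable fixed point at $g\approx0.01$ and $\gamma_2\approx3$. To our knowledge this is the first stable fixed point of diffusive Coulomb electrons at a nonzero resistance far below $h/e^2$. It needs neither fine tuning nor a large number of flavors. The equations themselves are known, and have been analyzed for weak attractive interactions \cite{AB}. Our contribution is the fixed point, its stability and its basin of attraction. Since the smallness of $g$ is numerical, we then examine the effect of higher orders, and give a second model in which the resistance can be made as small as one wishes. We conclude with symmetry breaking perturbations and the prospects for experiment.

Let us first recall the scaling equations. We assume time reversal symmetry and conservation of $S_z$. The SO coupling cuts off the $S_z=\pm1$ triplet modes. The singlet and the $S_z=0$ triplet survive in both the particle-hole and the Cooper channels, and their weak localization corrections cancel \cite{HLN,CDFS}. Let $\gamma_c$ be the Cooper amplitude, positive for repulsion, and define
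\[
\kappa=1+\gamma_2 ,\qquad \phi(\kappa)=\frac{\kappa\ln\kappa}{\kappa-1}.
\]
To one loop order, and to all orders in $\gamma_2$ and $\gamma_c$,
\begin{align}
\frac{d\ln g}{dy}&=g\,[\,2-\phi(\kappa)-\gamma_c\,],\label{g}\\
\frac{d\ln\kappa}{dy}&=g\left[1-\gamma_c-2\gamma_c^2-\frac{\kappa}{2}(1-4\gamma_c)\right],\label{k}\\
\frac{d\gamma_c}{dy}&=-\gamma_c^2+\frac g2\,S,\label{c}\\
\frac{d\ln Z}{dy}&=g\left[\frac\kappa2-1+\gamma_c+2\gamma_c^2\right],\label{Z}
\end{align}
where
\[
S=\kappa+\gamma_c(2-\kappa+2\ln\kappa)+2\gamma_c^2-4\gamma_c^3 .
\]
Here $y=2\ln(L/\ell)$, with $L$ the length scale and $\ell$ the mean free path. These are Eqs.~(23--27) of ref.~\cite{BGM} for one massless triplet and Coulomb interaction ($n=1$, $\gamma_s=-1$, $\gamma_t=\gamma_2$ and $t=2g$ in their notation). The specific heat coefficient $C/T$ is proportional to $Z$, the spin susceptibility $\chi_{zz}$ to $Z\kappa$, and the temperature scale to $e^{-y}/(gZ)$ \cite{CDL,BGM}.

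If $\gamma_c$ is dropped, as is customary for repulsion, $\kappa$ tends to 2 and $g$ grows with the coefficient $2-2\ln2$, which suggests an insulator. However, Eq.~(\ref{c}) drives $\gamma_c$ to a value of order $\sqrt g$ \cite{Fin87}, so that its effect exceeds that of the two loop terms. Adding Eqs.~(\ref{k}) and (\ref{Z}) gives
\begin{equation}
\frac{d\ln(Z\kappa)}{dy}=2g\gamma_c\kappa ,\label{chi}
\end{equation}
so the Cooper channel is the only source of growth of the susceptibility. This sets up a negative feedback. A rise of $g$ raises $\gamma_c$, which raises $\gamma_2$, which in turn lowers $g$. We shall establish three results: (1) Eqs.~(\ref{g}--\ref{c}) have a stable fixed point at $g^*=0.0108$; (2) in the equations kept through relative order $\sqrt g$, the corresponding fixed point attracts every sufficiently weakly disordered system, whatever its initial $\gamma_2$; and (3) a stable fixed point persists for any corrections of the next order that obey the bounds given below Eq.~(\ref{PQ}).

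To locate the fixed point, note that for $g>0$ the right side of Eq.~(\ref{k}) vanishes when
\begin{equation}
\kappa=K(\gamma_c)\equiv\frac{2(1+\gamma_c)(1-2\gamma_c)}{1-4\gamma_c}.
\end{equation}
The derivative of $K$ has the sign of $3-4\gamma_c+8\gamma_c^2$, which is positive. Hence $K$ increases from 2 to infinity on $0<\gamma_c<1/4$. Since $\phi$ is increasing and $\phi(2)<2$, the condition $\phi(K)+\gamma_c=2$ from Eq.~(\ref{g}) has exactly one root in this interval. Its left side is $1.9961$ at $\gamma_c=0.149$ and $2.0029$ at $\gamma_c=0.150$. At the root $S=4.157$, and Eq.~(\ref{c}) gives $g=2\gamma_c^2/S$. Thus
\begin{equation}
\gamma_c^*=0.1496,\quad \gamma_2^*=3.01,\quad g^*=0.0108 .\label{fp}
\end{equation}
The resistance is $R_\Box^*=0.034\,h/e^2\approx0.9$~k$\Omega$, and the expansion parameter is $g^*\gamma_2^*=0.032$. For comparison, the same calculation with no massless triplet gives $g^*=1/3$, which is the critical metal of ref.~\cite{BGM}.

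We next linearize in $(\ln g,\ln\kappa,\ln\gamma_c)$. The stability matrix is $g^*M$, with
\[
M=\begin{pmatrix}
0&-\kappa\phi'&-\gamma_c\\
0&-\frac\kappa2(1-4\gamma_c)&\gamma_c(2\kappa-1-4\gamma_c)\\
\Lambda&\Lambda\frac{\partial\ln S}{\partial\ln\kappa}&
\Lambda\big(\frac{\partial\ln S}{\partial\ln\gamma_c}-2\big)
\end{pmatrix},
\]
where $\Lambda=\gamma_c/g$ and $\phi'=(\kappa-1-\ln\kappa)/(\kappa-1)^2$. Inserting Eq.~(\ref{fp}),
\begin{equation}
M=\begin{pmatrix}
0&-0.718&-0.150\\ 0&-0.806&0.961\\ 13.90&12.40&-27.25
\end{pmatrix}.\label{M}
\end{equation}
The characteristic polynomial is $\mu^3+28.1\mu^2+12.1\mu+11.3$. Its coefficients are positive and $28.1\times12.1>11.3$, so by the Routh-Hurwitz criterion all roots have negative real part. They are $-27.6$ and $-0.21\pm0.60i$. The fixed point therefore describes a phase. By Eq.~(\ref{chi}), $Z$ grows there only as $e^{\zeta y}$, with
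\begin{equation}
\zeta=2g^*\gamma_c^*\kappa^*=0.013 .\label{zeta}
\end{equation}
No quantity diverges at a finite length, and $T=0$ corresponds to $L=\infty$.

Local stability does not tell us whether a weakly disordered sample ever reaches this point. The flow spirals, and if $\gamma_c$ overshoots $1/4$ the term proportional to $\kappa$ in Eq.~(\ref{k}) changes sign, which permits the divergence anticipated in ref.~\cite{CDL}. We now show that this does not happen. For small $g$ a repulsive $\gamma_c$ relaxes within an interval of $y$ of order $g^{-1/2}$, during which $g$ and $\kappa$ hardly change. Afterwards
\begin{equation}
\gamma_c=\sqrt{g\kappa/2}\label{slave}
\end{equation}
up to terms of order $g$. Those terms, and the $\gamma_c^2$ in Eq.~(\ref{k}), are of the same order as the two loop corrections, and we postpone all of them. Introduce $x=1/\kappa$ and $u=\sqrt{g/2}$, so that $\gamma_c=u/\sqrt x$, and let a dot denote $d/ds$ with $ds=g\,dy$. The equations which are complete through relative order $\sqrt g$ read
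\begin{align}
\dot x&=\tfrac12-x-\gamma_c(2-x)=A(x)\,[U(x)-u],\label{x}\\
2\dot u/u&=B(x)-u/\sqrt x ,\label{u}
\end{align}
where $A=(2-x)/\sqrt x$, $U=(\frac12-x)/A$, and
\[
B=2+\frac{\ln x}{1-x}=2-\int_0^1\frac{dw}{w+(1-w)x}.
\]
The integral shows that $B$ is increasing and concave. The fixed point is found as before, now with $K=2(1-\gamma_c)/(1-4\gamma_c)$. It lies at $\gamma_c^*=0.1441$, $x^*=0.2474$ and $u^*=0.0717$. This means $g^*=0.0103$, within 5\% of Eq.~(\ref{fp}).

Equations (\ref{x}) and (\ref{u}) have the form of a predator-prey system, and we borrow the Lyapunov function used for such systems \cite{Hsu}. Let $F(x)=B(x)-u^*/\sqrt x$, which is increasing, concave and zero at $x^*$, and define
\begin{equation}
V=\int_{x^*}^{x}\frac{F(x')}{A(x')}\,dx'+2\Big(u-u^*-u^*\ln\frac{u}{u^*}\Big).
\end{equation}
Writing Eq.~(\ref{u}) as $2\dot u/u=F-(u-u^*)/\sqrt x$, we obtain
\begin{equation}
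\dot V=F(x)\,[U(x)-u^*]-\frac{(u-u^*)^2}{\sqrt x}.\label{Vdot}
\end{equation}
On $0<x<1/2$ the function $U$ has a single maximum, at the root $x=0.188$ of $x^2-\frac{11}{2}x+1$, and it is negative on $1/2<x<2$. Moreover $U(x^*)=u^*$ and $U(0.14)=0.0724>u^*$. It follows that $U-u^*$ and $F$ have opposite signs in the strip $0.14\le x\le0.6$. Hence $\dot V<0$ everywhere in this strip, except at the fixed point.

It remains to show that the flow stays in the strip. It cannot leave through $x=0.6$, where $\dot x<0$. To deal with the other edge, consider the triangle
\begin{equation}
\Delta:\qquad x\ge x^*,\qquad 0<\gamma_c\le0.3-x/2 .
\end{equation}
At $u=0$ we have $\dot x=\frac12-x$, so any initial $x>0$ comes close to $1/2$ at a finite $s$. By continuity in the initial conditions, every trajectory with sufficiently small initial $g$ enters $\Delta$.

No trajectory leaves $\Delta$ through its hypotenuse. Indeed, $2\dot\gamma_c/\gamma_c=B-\gamma_c-\dot x/x$, so that
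\[
2x\,(\dot\gamma_c+\dot x/2)=x\gamma_c(B-\gamma_c)+(x-\gamma_c)\,\dot x .
\]
On the hypotenuse $\dot x=-(0.1-0.3x+x^2/2)$. The concave function $B$ lies below its tangent at $x=0.34$, where $B=0.3654$ and $B'=1.980$, and therefore $B<2x-0.31$ for $x\ge x^*$. Substituting, we find for $x^*\le x\le0.6$
\begin{align}
2x\,&(\dot\gamma_c+\dot x/2)\le-2x^3+1.655x^2-0.423x+0.03\nonumber\\
&=-(x-0.35)^2(2x-0.255)-\frac{2.475-x}{2000}<0 .
\end{align}
A trajectory can thus leave $\Delta$ only through the side $x=x^*$, and only where $\dot x\le0$. There $u^*\le u<1.23\,u^*$, so that
\[
V<2u^*(0.23-\ln1.23)<0.0034 .
\]
On the other hand, for $0.14\le x<x^*$ we have $A<5$, while concavity gives $|F|\ge F'(x^*)(x^*-x)$ with $F'(x^*)=3.20$. On the whole line $x=0.14$, therefore,
\[
V>\frac{3.1}{5}\,\frac{(0.107)^2}{2}>0.0035 .
\]
Since $V$ decreases, this line is never reached.

Whether or not it leaves $\Delta$, the trajectory stays in the strip. The bound on $V$ keeps $u$ away from zero and infinity, and Eq.~(\ref{Vdot}) then implies convergence to the fixed point. The argument also gives $u<1.23\,u^*$ and $x>0.14$ from the moment $\Delta$ is entered, that is,
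\begin{equation}
g<0.016,\qquad g\gamma_2<0.1,\qquad \gamma_c<1/4\label{bounds}
\end{equation}
at all lower temperatures. To summarize, the resistance of a very clean sample rises logarithmically over a wide range, as if toward an insulator. The rise stops while the conductance is still about $20\,e^2/h$ or more, and the resistance settles at a value which is independent of the sample.

We now turn to the terms we postponed. It is worth noting that the smallness of $g^*$ does not come from a delicate cancellation. By Eq.~(\ref{x}), a stationary $\gamma_2$ with $x<2$ requires $g\le2(\max U)^2=0.011$, whatever the equation for $g$ may be. Because $g=2\gamma_c^2/\kappa$, every correction of relative order $g$, including the two loop terms, can be written as $\gamma_c^2$ times a function of $\kappa$. With $\gamma_c$ defined by Eq.~(\ref{slave}), the equations to this order are
\begin{align}
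d\ln\kappa/ds&=P\equiv1-\gamma_c-\kappa\big[\tfrac12-2\gamma_c-a(\kappa)\gamma_c^2\big],\nonumber\\
d\ln g/ds&=Q\equiv2-\phi(\kappa)-\gamma_c+b(\kappa)\gamma_c^2 .\label{PQ}
\end{align}
An expansion in $g\gamma_2$ \cite{KB,CDL} corresponds to $a$ and $b$ of order unity. We have not computed these functions. Instead we show that a stable fixed point exists whenever $|a|$, $|b|$, $|a_\kappa|$ and $|b_\kappa|$ do not exceed 2 on $3.2\le\kappa\le4.6$. Subscripts $\kappa$ and $c$ on $a$, $b$, $P$ and $Q$ denote derivatives with respect to $\ln\kappa$ and $\ln\gamma_c$.

Consider the rectangle $3.2\le\kappa\le4.6$, $0.08\le\gamma_c\le0.21$. Under the stated bounds $P/\kappa<-0.03$ on the side $\gamma_c=0.08$, and $P/\kappa>0.003$ on the side $\gamma_c=0.21$. From $\phi(3.2)=1.692$ and $\phi(4.6)=1.950$ we get $Q>0$ on the side $\kappa=3.2$ and $Q<0$ on the side $\kappa=4.6$. By the Poincar\'e-Miranda theorem, $P$ and $Q$ have a common zero inside, and it has $g<0.028$. At any such zero
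\begin{align*}
P_\kappa&=\gamma_c-1+\kappa\gamma_c^2a_\kappa<0,\\
P_c&=\gamma_c[2\kappa(1+a\gamma_c)-1]>0,\\
Q_\kappa&=-\kappa\phi'+\gamma_c^2b_\kappa<0,\\
Q_c&=-\gamma_c(1-2b\gamma_c)<0,
\end{align*}
where we used $\kappa\phi'>0.4$. The stability matrix in $(\ln\kappa,\ln g)$ has determinant $(P_\kappa Q_c-P_cQ_\kappa)/2$, which is thus positive. Its trace is
\[
P_\kappa+\tfrac12(P_c+Q_c)=-1+\kappa\gamma_c+\gamma_c^2(\kappa a+\kappa a_\kappa+b).
\]
For $\gamma_c\le0.13$ this is below $-0.05$. For $\gamma_c>0.13$, the condition $Q=0$ gives $\phi<1.904$ and hence $\kappa<4.4$. Eliminating $a$ by means of $P=0$, the trace becomes
\begin{multline*}
\frac\kappa2-2-\gamma_c(\kappa-1)+\gamma_c^2(\kappa a_\kappa+b)\\
\le0.2-3.4\gamma_c+10.8\gamma_c^2 ,
\end{multline*}
which is negative on $0.13\le\gamma_c\le0.21$. This proves stability. The metal can be removed at this order only if one of the four bounds is violated.

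One may still ask for a metal of finite resistance with an adjustable small parameter. We can provide one by varying the range of the interaction, a device familiar from critical phenomena \cite{FMN}. Let SO scattering cut off all the triplets, and let the repulsion decay as $r^{-(2-\alpha)}$ with $0<\alpha\ll1$. Write $\kappa_s=1+\gamma_s$ for the singlet amplitude. By particle conservation $Z\kappa_s$ receives no loop corrections, and it equals $1/(1+F_s)$, where the Landau parameter $F_s$ contains the Fourier transform of the interaction \cite{BGM}. At small momentum $F_s\propto q^{-\alpha}$, so that $Z\kappa_s\propto e^{-\alpha y/2}$ at the running scale. We look for $g$ of order $\alpha$. The Cooper amplitude then relaxes to a value of order $\sqrt\alpha$, while higher loops and the variation of $q^{-\alpha}$ within a loop integral are of relative order $\alpha$. To leading order, Eqs.~(23) and (27) of ref.~\cite{BGM} with $n=0$ give
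\begin{equation}
\frac{d\ln g}{dy}=g\left[\tfrac12-\phi(\kappa_s)\right],\quad
\frac{d\ln\kappa_s}{dy}=\frac{g(1-\kappa_s)-\alpha}{2}.
\end{equation}
There is a fixed point at $\phi(\kappa_s)=1/2$, i.e.\ at $\kappa_s=0.285$ and $g=1.40\,\alpha$. The stability matrix has trace $-g\kappa_s/2<0$ and determinant $\alpha g\kappa_s\phi'/2>0$. This is a stable metal with $R_\Box=4.4\,\alpha\,[1+O(\sqrt\alpha)]\,h/e^2$, and the expansion becomes exact as $\alpha\to0$. It cannot be extended to the Coulomb value $\alpha=1$, for which we must rely on Eq.~(\ref{fp}).

Returning to the Coulomb metal, we can read off its low temperature properties from Eqs.~(\ref{fp}--\ref{zeta}). The dynamical exponent is $z=2(1+\zeta)\approx2.03$. Both $C/T$ and $\chi_{zz}$ diverge as $T^{-\zeta/(1+\zeta)}\approx T^{-0.013}$. Their ratio, normalized to that of free electrons, tends to the universal number $\kappa^*\approx4$. The complex eigenvalues of Eq.~(\ref{M}) give
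\begin{equation}
R_\Box(T)-R_\Box^*\propto T^{0.002}\cos(0.006\ln T+\delta),\label{RT}
\end{equation}
with a sample dependent phase $\delta$. In this symmetry class Eq.~(\ref{RT}) takes the place of the $T^{1/3}$ approach to a nonuniversal value found in ref.~\cite{CDL} for full spin symmetry.

Among the possible perturbations, screening by a distant gate is harmless. It produces a small $\kappa_s$, but since $Z\kappa_s$ is constant and $\zeta>0$, this decays and the Coulomb fixed point is recovered. The two symmetries, on the other hand, are essential. A perpendicular magnetic field cuts off the Cooper channel, after which $\kappa$ returns to 2 and $g$ grows \cite{CDLM}. An asymmetric confining potential cuts off the remaining triplet and also drives the system out of weak coupling. Finally, with no SO coupling at all, the terms $1-\kappa/2$ in Eq.~(\ref{k}) are replaced by $+\kappa/2$. Then $\gamma_2$ diverges as in ref.~\cite{CDL}, and our results do not determine the ground state of that case.

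The picture we have obtained has the merit that the validity criterion $g\gamma_2\ll1$ holds all the way to $T=0$. It remains a result of perturbative scaling theory. A two loop calculation of $a$ and $b$ is needed to confirm it for Coulomb interaction, and nonperturbative effects such as rare magnetic droplets \cite{NAL} are not included. Natural candidates are mirror symmetric monolayers of transition metal dichalcogenides, at densities where they do not superconduct. The exponents in Eq.~(\ref{RT}) are far too small for a single sample to be followed into the fixed point. What can be tested is the direction of the flow in samples of different density and mobility. Near $R_\Box\approx1$~k$\Omega$, the $\ln T$ slope of the resistance should change sign at $\gamma_2\approx3$. The $\ln T$ growth of $\chi_{zz}$ in Eq.~(\ref{chi}), which is the origin of the feedback, should be suppressed by a weak perpendicular field.

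\end{document}
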